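\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PL}{\Lambda^{O(1)}}
\newcommand{\Fan}{\mathrm{Fan}}
\newcommand{\Good}{\mathcal{E}}

\begin{document}
\title{Simulating the coalescent with recombination\\ in almost linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
We consider the coalescent with recombination for a sample of $n$ chromosomes of scaled length $R$. Hudson's algorithm simulates it in a time that is roughly quadratic in $R$, while the linear-time simulators in use sample from other models, which discard long-range linkage. We show that this trade-off is not necessary. For every $\delta>0$, the joint genealogy of all loci can be sampled within total variation distance $\delta$ in expected time
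\[(n+R)\,e^{O(\sqrt{\log R})}\,\log^{O(1)}(nR/\delta).\]
The exponent $1$ is optimal in both $n$ and $R$. The same bound holds for the stationary distribution of the partitioning process, that is, for the mosaic of colors that fixes in a large recombining population. The algorithm reveals a sparse, adaptively chosen set of coalescence clocks. Its recursion is subcritical because an interval of length $h$ has only $O(h/\log h)$ ancestors.

\section{Introduction}
\subsection{Motivation: the cost of trapped material}
When a sample of chromosomes is followed backwards in time, recombination spreads it over many ancestors and coalescence brings these ancestors together. The resulting process \citep{hudson,GM} is the standard null model for DNA sequence data. For one chromosome it is the partitioning process of \cite{esser}. Its equilibrium describes the chromosome that eventually fixes when each founder of a large population is painted in her own color. \cite{LMS} approximated this equilibrium on a fixed finite set of distant loci and found the geometry of the block containing a given locus. For the joint law of all the loci of a long chromosome no usable formula is known, and in practice the model is accessed by simulation.

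Simulation is expensive. A chromosome of scaled length $R$ has of the order of $R/\log R$ ancestors, as observed numerically by \cite{WH}; see also \cite{DJ}. Every pair of them merges at rate $1$. Almost all these mergers join distant pieces of material, trap non-ancestral material between them, and are undone at once by recombination. Hudson's algorithm simulates all of them. Even in its most efficient implementation, its running time grows about quadratically with $R$ \citep{KEM,msprime}. The construction along the genome of \cite{WH99} also has to keep track of trapped material.

This difficulty led to the sequentially Markov coalescents \citep{MC,MW} and to simulators with a finite memory along the genome \citep{macs,scrm}. They run in a time linear in $R$ and are accurate for many local statistics \citep{wilton}, but they change the law. Indeed, the short-lived mergers leave a trace: when two ancestors that both carry material at two distant loci merge, the two loci coalesce at the same instant. Such events occur throughout a long chromosome, and a simulator with finite memory misses those whose range exceeds its memory.

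It is therefore natural to ask whether the true model, with all its long-range dependence, can be sampled at essentially the cost of the approximations. We show that it can.

\subsection{The coalescent with recombination}
A \emph{point} is a pair $p=(i,x)\in\{1,\dots,n\}\times[0,R)$, where $i$ is a sample label and $x$ a position. Let $(\Pi_t;t\ge0)$ be the Markov process on partitions of the set of points whose initial blocks are the $n$ chromosomes, with the following transitions.
\begin{itemize}
\item \textbf{Coagulation.} Each pair of blocks merges at rate $1$.
\item \textbf{Fragmentation.} Each block is cut at rate $1$ per unit length of $[0,R)$. A cut at $y$ separates the points of the block with position $<y$ from those with position $\ge y$.
\end{itemize}
The process is consistent: its restriction to some of the chromosomes, or to an interval of positions, follows the same rules. Two points with the same position are never separated once they are together. Let $\tau_{ij}(x)$ be the time at which $(i,x)$ and $(j,x)$ merge. The \emph{genealogy} of the sample is
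\[\mathcal G=(\tau_{ij}(x);\ 1\le i<j\le n,\ x\in[0,R)).\]
We encode it as a tree sequence, that is, a list of nodes with their times and a list of edges, each valid on an interval of positions \citep{KEM}.

For $n=1$, $\Pi$ is the partitioning process on $[0,R)$. We write $\mu_R$ for its unique stationary distribution. The only fact about $\mu_R$ that we need is that its expected number of segments is $1+R$ \citep[Section 3]{LMS}.

\subsection{Main results}
Running times are counted in the usual model for continuous simulation. Arithmetic operations, comparisons, integer parts, logarithms, memory accesses and draws of a uniform random variable have unit cost.

\begin{theorem}\label{thm:main}
There are an absolute constant $C$ and a randomized algorithm which, given $n\ge2$, $R\ge2$ and $\delta\in(0,1/2)$, outputs a tree sequence whose law is within total variation distance $\delta$ of the law of $\mathcal G$. Its expected running time is at most
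\[C\,(n+R)\,e^{C\sqrt{\log R}}\,\log^{C}(nR/\delta).\]
\end{theorem}

\begin{theorem}\label{thm:stat}
There is a randomized algorithm which, given $R\ge2$ and $\delta\in(0,1/2)$, outputs a partition of $[0,R)$ whose law is within total variation distance $\delta$ of $\mu_R$, in expected time at most $C R\,e^{C\sqrt{\log R}}\log^{C}(R/\delta)$.
\end{theorem}

A typical output has size at least of order $n+R$, so the exponent $1$ cannot be improved. The running time remains $(n+R)^{1+o(1)}$ when $\delta=\exp(-R^{o(1)})$. The error concerns the entire object, with exact breakpoints and coalescence times. It therefore bounds the error on every statistic, and on sequence data obtained by adding mutations. We know of no earlier algorithm with almost linear running time whose total variation error tends to $0$.

\begin{rem}
The algorithms are not exact. They rely on events of overwhelming probability that they cannot verify, for instance that no block is abnormally large. We do not know how to achieve $\delta=0$ in almost linear time.
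\end{rem}

\subsection{Idea of the proof}
We divide the chromosome into cells of length $h=R^{o(1)}$ and simulate every event that takes place within two adjacent cells. What is missing is the answer, at each merger, to one question: do the two blocks also come close to each other somewhere else?

A link over a distance $x$ lasts for a time of order $1/x$, so a block can be reconstructed by looking a little into the past. This reveals about $\nu$ further clock rings per dyadic scale, where $\nu=O(1/\log h)$ is the number of ancestors per unit length. Each of these raises the same question. Reconstructing whole blocks would give a branching number of order $\nu\log R$, which is large.

Instead, for a merger at distance $\ell$ we reconstruct the blocks only up to distance $K^2\ell$, where $K=R^{o(1)}$. Scales then increase by at most a factor $K^2$ per generation, and the recursion dies out if $\nu\log K$ is small. A contact further away needs two long links that end close to each other. We catch the formation of the later link with a \emph{trigger}, a family of clocks whose targets depend on the unknown position of the earlier one. A trigger rings with probability about $1/K$, and only then do we need to find out what its targets are. Two further tests deal with the fact that a pair of blocks may be reached by several clocks. The cost is bounded by counting chains of events in the true process, forwards in time.

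The exploration of the past is inspired by the clans of ancestors of \cite{FFG} and by Kalikow-type decompositions \citep{GGLO}. Generating only the part of a random object that is queried is a standard idea \citep{GGN}. Simultaneous coalescences as the leading effect of loose linkage appear in \cite{JFS}. Our bound on block sizes is a crude but uniform relative of the sum over coalescence scenarios of \cite{LMS}.

\subsection{Biological relevance}
The parameter $R$ is of the order of the effective population size times the map length in morgans. It is in the tens of thousands for a human chromosome and much larger in \emph{Drosophila}, where the quadratic cost is a real obstacle \citep{msprime}. Our results show that this cost is not intrinsic to the model. Since positions are measured in genetic distance, arbitrary recombination maps and finite sets of loci are covered by a change of coordinates and a restriction. Our constants are far too large for direct use, however. We also treat only a panmictic population of constant size.

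\subsection{Outline}
Section \ref{sec:grid} contains the estimates on the true process. In Section \ref{sec:algo} we describe the algorithm on a period of time with a fixed cell size and prove that it is correct. Its running time is bounded in Section \ref{sec:time}. Theorems \ref{thm:main} and \ref{thm:stat} are proved in Section \ref{sec:end}.

\section{The process on a grid of cells}\label{sec:grid}
\subsection{Some preliminary definitions}
Let $C_0,C_1,C_2$ be large absolute integers. Set
\[\Lambda=\lceil C_0\log(nR/\delta)\rceil,\qquad T=16\Lambda,\qquad H=K^{2C_2},\]
where $K$ is the least power of $2$ that is at least $\Lambda^{C_1}e^{2\sqrt{\log R}}$. From now on, the constants denoted by $C$ or implicit in $O(\cdot)$ are absolute and do not depend on $C_0,C_1,C_2$. We take $C_1$ so large that every quantity $\PL$ below is at most $K^{1/4}$. Until Section \ref{sec:end} we assume that $H\le R$.

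An event is \emph{negligible} if its probability is at most $(nR)^{C}e^{-\Lambda/C}$. By the choice of $C_0$, this is smaller than $\delta$ times any prescribed negative power of $nR$.

\begin{lemma}\label{lem:count}
Let $N$ be a counting process with intensity $\lambda$, stopped when $\int\lambda$ reaches $(nR)^{O(1)}$. Outside a negligible event, for all time intervals $I$,
\[\tfrac12\int_I\lambda-\Lambda\ \le\ N(I)\ \le\ 2\int_I\lambda+\Lambda .\]
\end{lemma}
\begin{proof}
By a time change, $N$ is a Poisson process of rate $1$. If $Z$ is Poisson with mean $\mu$, the events $\{Z\ge2\mu+a\}$ and $\{Z\le\mu/2-a\}$ have probability at most $2^{-a}$. Take a union bound over intervals with integer endpoints, and round.
\end{proof}

We apply this lemma to $(nR)^{O(1)}$ processes at once. Step 1 of the next proof shows that there are never more than $O(n+R)$ blocks. Hence all our intensities, and the number of jumps before time $\Lambda$, are $(nR)^{O(1)}$, and the stopping plays no role. In particular we may use processes that follow a set of points created at a jump time.

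\subsection{The number of ancestors}
Let $N_I(t)$ be the number of blocks of $\Pi_t$ that have a point with position in $I$. Put $\nu=C/\log H$, for a suitable $C$.

\begin{lemma}\label{lem:anc}
Outside a negligible event, the following holds for all $t\le\Lambda$.
\begin{itemize}
\item[(i)] $N_{[0,R)}(t)\le C(R+\min(n,1/t))$.
\item[(ii)] $N_I(t)\le\nu h$ for every dyadic subinterval $I$ of $[0,R)$ of length $h\ge H$, provided that $t\ge H/(2h)$.
\end{itemize}
\end{lemma}
\begin{proof}
\textbf{Step 1.} Let $|I|=\ell\ge\sqrt H$ and $k\ge100\ell$. The process $N_I$ decreases at rate $\binom{N_I}2$ and increases at rate at most $\ell N_I$. By Lemma \ref{lem:count}, over a period of length $u$ during which $N_I\ge k$, its increment is at most $2\Lambda-k^2u/8$.

Consider the last time at which $N_I<k$. We see that if $N_I(s)\le k$, then $N_I\le2k$ after time $s$. Likewise, if $N_I(s)\le4k$, then $N_I\le2k$ after time $s+32/k$. Iterating over $\dots,4k,2k,k$ gives $N_I(t)\le2k$ for $t\ge64/k$. This proves (i), and shows that $N_I(t)\le200\ell$ for $t\ge1/\ell$.

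\smallskip
\textbf{Step 2.} Let $I$ have halves $I',I''$ of length $\ell$, and let $\eta=10^{-3}/\ell$. Suppose that $N_{I'},N_{I''}\le k$ on $[t-\eta,t]$, where $k\le200\ell$ and $k^2/\ell$ exceeds a large multiple of $\Lambda$. We claim that
\begin{equation}\label{eq:rec}
N_I(t)\le2k-2\cdot10^{-5}\,k^2/\ell .
\end{equation}
This is clear if $N_{I'}(t)$ or $N_{I''}(t)$ is at most $0.9k$. Otherwise both are at least $k/2$ throughout $[t-\eta,t]$, since each has at most $2\ell k\eta+\Lambda\le0.1k$ upward jumps in this period.

Let $X=N_{I'}+N_{I''}-N_I$ be the number of blocks present in both halves, and let $x^*$ be its maximum over $[t-\eta,t]$. It decreases at rate at most $2\ell X+X^2/2\le102\ell X$. It thus has at most $x^*/4+\Lambda$ downward jumps, and $X(t)\ge3x^*/4-\Lambda$.

If $x^*\ge k/4$, then \eqref{eq:rec} follows. If not, $X$ increases at rate $(N_{I'}-X)(N_{I''}-X)\ge k^2/16$, so
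\[X(t)\ge k^2\eta/32-x^*/4-2\Lambda .\]
As $x^*/4\le(X(t)+\Lambda)/3$, we obtain $X(t)\ge k^2\eta/50$, which gives \eqref{eq:rec}.

\smallskip
\textbf{Step 3.} Let $\ell_j=2^jh/\sqrt H$ and $a_j=(1/200+10^{-5}j)^{-1}$. Then $a_{j+1}\ge a_j-10^{-5}a_j^2$, and $a_j^2\ell_j\ge\sqrt H$ for all $j$. By induction, a dyadic interval of length $\ell_j$ has at most $a_j\ell_j$ ancestors after time $1/\ell_0+10^{-3}\sum_{i<j}1/\ell_i$. This time is less than $H/(2h)$. Taking $j=\log_2\sqrt H$ proves (ii).
\end{proof}

\subsection{Phases and an enlarged process}
To each $h=R2^{-i}\ge H$ we associate a \emph{phase}, the period $[H/h,2H/h]$. The last phase, for which $h<2H$, is extended up to time $\Lambda$. The phases cover $[H/R,\Lambda]$.

Until Section \ref{sec:end} we fix a phase. We measure length in units of $h$ and time in units of $1/h$, and we put the origin of time at the start of the phase. The chromosome now consists of $L=R/h$ \emph{cells} of length $1$. Cuts occur at rate $1$ per unit length, and pairs of blocks merge at rate $1/h$. The process was started at time $-H$ and the phase ends at a time $\tau\le2H\Lambda$. Put $m=\lfloor\nu h\rfloor$, so that $K\le m\le h$ and $Lm\le R$.

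A \emph{unit} is the non-empty trace of a block on a cell. Blocks and units ``at time $t$'' are those just before $t$. Those containing $p$ are denoted by $B_t(p)$ and $U_t(p)$. The \emph{first point} of a unit is the one with the smallest position and, for that position, the smallest label. For points or units, the \emph{distance} $d(p,q)$ is the absolute difference of their cell numbers. The \emph{length} $\ell(p,q)$ is the least power of $2$ that is at least $\max(d(p,q),1)$. There are at most $\Lambda$ possible lengths.

\smallskip
\textbf{Cuts.} In each cell the units occupy numbered \emph{seats}. They are seated in a fixed order at time $0$, and a newly formed unit takes the smallest free seat. Each seat carries two independent Poisson processes of intensity $1/2$ on position $\times$ time, its \emph{right marks} and its \emph{left marks}.

A right mark at $y$ cuts the block of the unit in that seat if this unit is the last one of its block in the cells up to and including that of $y$. We call this a \emph{right cut}. Left cuts are defined symmetrically. This gives the correct fragmentation rates. We will use two consequences.
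\begin{itemize}
\item To the right of the cell of $p$, the block of $p$ receives right cuts at rate $1/2$ per unit length.
\item Consider a range of cells starting with that of $p$. The right cuts of $B_t(p)$ in this range, and all cuts that split the trace of $B_t(p)$ on it, can be read from the marks of the units of this trace.
\end{itemize}

\textbf{Clocks.} Let $M=\PL$ be the bound on block sizes given by Proposition \ref{prop:good} below, and let $D=4\Lambda^2$. We use the following clocks, all of rate $1/h$:
\begin{itemize}
\item a \emph{merge clock} for each pair of distinct blocks;
\item \emph{decoy clocks} numbered $0,\dots,D$ for each ordered pair of distinct units;
\item $6DMK\ell m$ \emph{spare clocks} for each ordered pair of units, possibly equal, of length $\ell$.
\end{itemize}
Only the merge clocks affect $\Pi$. The others will account for the wasted work of the algorithm.

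\begin{definition}
A \emph{candidate} is a triple $(U,V,t)$, where $U,V$ are distinct units at time $t$, such that at time $t$ their blocks merge or a decoy clock of $(U,V)$ rings. It is \emph{primary} if the clock in question is the merge clock or the decoy clock $0$. Its length is $\ell(U,V)$, and its \emph{endpoints} are the first points of $U$ and $V$.

Two points \emph{meet} at time $t$ if, for some such candidate, one lies in the block of $U$ and the other in the block of $V$. Points $p,q$ are \emph{acquainted} at time $t$ if $q\in B_t(p)$, or if $d(p,q)\ge2$ and they met during $[t-4T/\ell(p,q),t)$.
\end{definition}

\begin{definition}\label{def:susp}
Consider an ordered pair of units at time $t$, with length $\ell$ and first points $p,q$. It is \emph{suspicious} if one of the following holds.
\begin{itemize}
\item[(a)] A spare clock of $(U_s(p),U_s(q))$ rang at some time $s\in[t-2T/(K^2\ell),t)$.
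\item[(b)] There are points $a$ acquainted with $p$ and $b$ acquainted with $q$ such that $d(a,b)\le K\ell$, while $d(p,a)$ and $d(q,b)$ are at least $K^2\ell/4$.
\end{itemize}
A candidate is suspicious if its pair of units is. This property depends only on the strict past.
\end{definition}

\subsection{The good event}
Let $U$ be contained in a unit just after a stopping time $s$. Its \emph{pieces} at time $s+u$ are the classes of points of $U$ that have stayed together since time $s$. They occupy disjoint subintervals of the cell, so they are split at total rate at most $1$.

\begin{lemma}\label{lem:pieces}
Suppose that there are at least $j$ cells to the right of $U$. The expected number of pieces at time $s+u$ whose block has received no right cut in the first $j$ of these cells since time $s$ is at most $(1+u)e^{-ju/2}$.
\end{lemma}
\begin{proof}
Each such piece is eliminated at rate $j/2$. The total length of their intervals thus has mean at most $e^{-ju/2}$. Their mean number $z(u)$ satisfies $z'\le e^{-ju/2}-jz/2$ and $z(0)=1$.
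\end{proof}

\begin{prop}\label{prop:good}
There is $M=\PL$ such that the following holds outside a negligible event. The times range over $[-H/2,\tau]$ in (G1)--(G3), over $[-H/4,\tau]$ in (G4)--(G6), and over $[0,\tau]$ in (G7).
\begin{itemize}
\item[(G1)] Each cell contains at most $m$ units.
\item[(G2)] If there are $j$ cells to the right of $p$, then every period of length $T/(4j)$ contains a right cut of the block of $p$ in the first $j$ of them. The same holds to the left. In particular, points with $d(p,q)\ge2$ never stay together for a time $T/\ell(p,q)$.
\item[(G3)] The points of a unit at time $s$ lie in at most $M_0=4\Lambda^3$ units at any time in $[s,s+\Lambda^3]$.
\item[(G4)] Each block consists of at most $M$ units.
\item[(G5)] Let $U$ be a unit at time $s$ and $x$ a length. There are at most $\PL$ times in $[s,s+10T/x]$ at which a point of $U$ meets a point within distance $x$, or has its block cut in its own cell.
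\item[(G6)] Let $U$ be a unit at time $s$ and $\ell$ a length. There are at most $2\Lambda$ times in $[s,s+2T/(K^2\ell)]$ at which a point of $U$ lies in a unit of a candidate of length $\ell$.
\item[(G7)] The points acquainted with a given point lie in at most $\PL$ units. Each unit belongs to at most $\PL\ell m/K$ suspicious pairs of length $\ell$.
\end{itemize}
\end{prop}
\begin{proof}
(G1) is Lemma \ref{lem:anc}(ii). For (G2), apply Lemma \ref{lem:pieces} with $u=(T/4-1)/j$ to every unit at every time that is a multiple of $1/L$. The last assertion follows by taking $j=d(p,q)-1\ge\ell(p,q)/4$. For (G3), apply Lemma \ref{lem:count} to the number of pieces of each unit.

\smallskip
\emph{Proof of (G4).} Let $k=\Lambda$, let $t_0$ be an integer, and let $S$ be a set of $k$ cells at mutual distances at least $2$. Suppose that (G1)--(G3) hold and that $k$ points, one in each cell of $S$, are together at a time $s_0\in[t_0,t_0+1]$. We construct times $s_0>s_1>\dots>s_{k-1}$ and a spanning tree $e_1,\dots,e_{k-1}$ on these points such that
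\[\text{the two points of $e_i$ merge at time $s_i$}\qquad\text{and}\qquad s_{i-1}-s_i\le T/\ell(e_i).\]

Assume that $e_1,\dots,e_i$ can be completed into a spanning tree by pairs that are together just before $s_i$. This is true for $i=0$. Let $s_{i+1}$ be the last time before $s_i$ at which one of the added pairs merged, and let $e_{i+1}$ be such a pair. The bound on $s_i-s_{i+1}$ follows from (G2). All the added pairs are together just after $s_{i+1}$. The partition at that moment is obtained from the preceding one by joining the two points of $e_{i+1}$. Hence the assumption holds for $i+1$.

There are at most $m^k$ choices for the units that contain our points at time $t_0-kT$. By (G3), mergers between a point of one such unit and a point of another occur at rate at most $M_0^2/h$. We integrate over $s_1,\dots,s_{k-1}$, losing a factor $3L$ because $s_0$ is not fixed. The probability of our event is thus at most
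\[3L\,m^k\,(k-1)!\sum_{\text{trees on }S}\ \prod_e\frac{M_0^2T}{h\,\ell(e)} .\]
There are $k^{k-2}$ labelled trees, $m\le h$, and $\sum_{d\le L}1/d\le\Lambda$. The expected number of pairs $(t_0,S)$ for which the event occurs is therefore at most $(nR)^{O(1)}\Lambda^{O(k)}$. A block with more than $M$ units produces at least $(M/2k)^k$ such pairs. Markov's inequality gives (G4) for a suitable $M=\PL$.

\smallskip
\emph{Proof of (G5) and (G6).} By (G4), the times at which two given blocks, or one block, carry a candidate have rate at most $\PL/h$. At most $3xm$ blocks come within distance $x$ of $U$. With (G3), the events in (G5) have rate at most $\PL x$, and those in (G6) have rate at most $\PL\ell$. Apply Lemma \ref{lem:count}.

\smallskip
\emph{Proof of (G7).} The first assertion follows from (G3), (G4) and (G5), by summing over the lengths. For the second, let $p$ be the first point of the unit and put $u=16T/(K^2\ell)$.

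In case (a) of Definition \ref{def:susp}, the relevant spare clocks ring at total rate at most $\PL(\ell m)(K\ell m)/h$. In case (b), there are $\PL$ choices for the cell of $a$. For each of them, $q$ has met a point within distance $K\ell$ of this cell during $[t-u,t)$; if $b\in B_t(q)$, this follows from (G2). Meetings between points within distance $\ell$ of $p$ and points within distance $K\ell$ of a given cell also occur at rate at most $\PL(\ell m)(K\ell m)/h$.

By Lemma \ref{lem:count}, there are at most $\PL(1+\ell m/K)$ such events during $[t-u,t)$. By (G3) and (G4), each accounts for at most $\PL$ partner units at time $t$. We conclude because $m\ge K$.
\end{proof}

Let $\Good$ be the event that (G1)--(G7) hold, and let $\zeta$ be the first time at which one of them fails. This is a stopping time.

\section{Simulation of one phase}\label{sec:algo}
The algorithm is given the partition at time $0$. It must produce the history of the units of every cell during $[0,\tau]$, together with the whole partition at time $\tau$. Times before $0$ are used only in the analysis.

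\subsection{Revealing the clocks}
A \emph{slot} is switched on during a given finite union of time intervals. While it is on, it \emph{designates} either an ordered pair of distinct units or nothing, as a function of the strict past of the process. To \emph{open} a slot is to draw its \emph{ticks}, a fresh Poisson process of rate $1/h$ on these intervals. A \emph{direct} slot designates the occupants of two given seats. The other slots belong to triggers and are defined in (R2) below.

At each instant, the slots that are on claim clocks, in the order in which they were opened.
\begin{itemize}
\item A slot that designates $(U,V)$ claims the merge clock of their blocks, if these are distinct and the clock is unclaimed.
\item Failing that, it claims the decoy clock $0$ of $(U,V)$ if it is direct. If it belongs to a trigger, it claims the first unclaimed decoy clock among $1,\dots,D$.
\item A trigger slot that designates nothing claims a spare clock, as specified in (R2).
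\end{itemize}
No clock is claimed twice, and a slot that finds no available clock claims nothing. Given the marks and a finite list of slots with their ticks, we define a process as follows. A claimed clock rings at the ticks of the slot that claims it. Unclaimed clocks ring independently at rate $1/h$.

\begin{lemma}\label{lem:slots}
Suppose that a bounded number of slots are opened, each chosen as a function of the initial state, the marks and the ticks of the previous slots. Then the process defined by the final list has the law of the enlarged process of Section \ref{sec:grid}.
\end{lemma}
\begin{proof}
Condition on the initial state and the marks. Let $Q_k$ be the law of the process defined by the first $k$ slots and their ticks. Given these, slot $k+1$ is deterministic and its ticks form an independent Poisson process. It does not change the claims of the earlier slots. At each instant it takes over at most one otherwise unclaimed clock, chosen predictably, and makes it ring at rate $1/h$. The average of $Q_{k+1}$ over the new ticks thus has the same jump intensities and the same prescribed jumps as $Q_k$, so it equals $Q_k$. Hence $(Q_k)$ is a martingale, and the final law has mean $Q_0$.
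\end{proof}

We always couple the algorithm with the true process in this way. The algorithm will be stopped after $(nR)^{O(1)}$ operations, so the lemma applies.

\subsection{The algorithm}
For $a>0$, the \emph{$a$-cone} of $(p,t)$ is the set of triples $(U_s(p),V,s)$ such that
\[0\le s<t,\qquad d(p,V)\ge2,\qquad \ell(p,V)\,(t-s)\le a .\]
To \emph{open} a set of triples is to open direct slots on the corresponding pairs of seats and times, except where a direct slot has already been opened.

A tick of a slot that designates a pair $(U,V)$ at its time $t$ gives a \emph{ring} $(U,V,t)$. The ring is \emph{real} if the slot claims the merge clock. Its length and endpoints $p,q$ are defined as for a candidate, and $(p,t)$ and $(q,t)$ are called \emph{apexes}. A unit at time $s$ is \emph{$\ell$-hot} if it contains the point of an apex whose time $t$ satisfies $0<t-s\le5T/(K\ell)$.

For a ring whose two blocks are distinct, the algorithm makes \emph{records}. These are triples $(U,V,t)$ with one unit in each block, stored in both orders. A record is real if its ring is. The triples $(U,V,0)$ with $U,V$ in the same initial block also count as real records. A set of triples is \emph{positive} if it contains a real record.

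\smallskip
\textbf{Main loop.} We first open all triples of length $1$, for the seats $1,\dots,m$. We go in chronological order through their ticks and through the marks that units have in their own cell. Along the way we maintain the history of the restriction of $\Pi$ to every pair of adjacent cells. This restriction changes only at these marks and at real rings of length $1$, which are called \emph{explicit}. More generally, we call explicit every ring that comes from this first opening.

A new ring, or a new tick of a trigger, is a \emph{pending} item. We always work on the earliest pending item. If an earlier item becomes pending, the current work is abandoned and restarted later. The main loop moves on only when nothing is pending.

At time $\tau$, we declare the first point $p$ of each unit to be a \emph{final apex} and open the $5T$-cone of $(p,\tau)$. When nothing is pending, we run $\Fan(p,\tau,L)$, defined next, for each of these points.

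\smallskip
\textbf{The procedure $\Fan(p,t,\rho)$.} It computes $B_t(p)$ within distance $\rho$ of $p$. We describe the right side; the left side is symmetric. Let $p$ lie in cell $z$. Let $\sigma_x$ be the time of the last right cut of its block in the cells $z+1,\dots,z+x$ before $t$, with $\sigma_x=0$ if there is none after time $0$.

The history of the block on the cells $z,z+1$ is known from the main loop, so $\sigma_1$ can be read from the marks. For $x=1,2,4,\dots$, as long as $x<\rho$ and there are cells beyond $z+x$, we do the following.
\begin{enumerate}
\item Open the triples $(U_s(p),V,s)$ with $\sigma_x<s<t$ and $V$ in the cells $z+2,\dots,z+2x$.
\item Compute the trace of the block of $p$ on the cells $z,\dots,z+2x$ from time $\sigma_x$ to time $t$, using the real records for mergers and the marks for cuts.
\item Read $\sigma_{2x}\ge\sigma_x$ from the marks.
\end{enumerate}
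The starting value in the second step is known. Just after a cut at time $\sigma_x$, the block has no point to the right of the cut. At time $0$, the whole partition is given. By (G2), $t-\sigma_x\le T/(4x)$, so all the opened triples lie in the $T$-cone of $(p,t)$.

\smallskip
\textbf{Standing rules.} Let $r$ be a ring at time $t$, with length $\ell$ and endpoints $p,q$. The following rules apply for $(c,c')=(p,q)$ and for $(c,c')=(q,p)$. They are in force from the creation of $r$ onwards, and are applied as soon as their conditions are met.
\begin{itemize}
\item[(R1)] \emph{Hot test.} Open the set of triples $(U_s(c),V,s)$ of the $T$-cone of $(c,t)$ such that $d(c,V)>K^2\ell$ and $V$ contains the first point of a unit that is $\ell$-hot at time $t$.
\item[(R2)] \emph{Trigger.} When $r$ is created, open $3MK\ell m$ slots on the times $s\ge0$ in $[t-2T/(K^2\ell),t)$. At time $s$, list in a fixed order the units $V$ that are within distance $K\ell$ of $B_s(c)$ and satisfy
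\[d(c',V)\ge K^2\ell/2,\qquad \ell(c',V)\,(t-s)\le T.\]
The $i$-th slot designates $(U_s(c'),V)$, where $V$ is the $i$-th unit of the list. If the list is shorter, the slot claims the first unclaimed spare clock of $(U_s(p),U_s(q))$.
\item[(R3)] \emph{Contact test.} For each record $(U_s(c'),V,s)$ in the $T$-cone of $(c',t)$ with $d(c',V)\ge K^2\ell/2$, open the set of triples of the $3T$-cone of $(c,t)$ whose second unit is within distance $K\ell$ of $V$.
\item[(R4)] \emph{Alarm.} The ring $r$ is created \emph{light}. It becomes \emph{heavy} if one of the sets in (R1) or (R3) is positive, if its trigger has a tick, or if an $\ell$-hot unit is found in one of its blocks. At that moment, open the $5T$-cones of $(p,t)$ and $(q,t)$, and make $r$ pending again.
\end{itemize}
Note that the ticks in (R2) can be drawn without knowing the list. Their mean number is at most $12MT/K\le1$. On $\Good$, the list has at most $3MK\ell m$ entries. We will also use the following fact. If $d(c',V)\ge K^2\ell/2$ and $d(a,V)\le K\ell$, then $|d(c,a)-d(c',V)|\le2K\ell$, whence
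\begin{equation}\label{eq:comp}
d(c,a)\ge K^2\ell/4\qquad\text{and}\qquad \ell(c,a)\le2\,\ell(c',V).
\end{equation}

\smallskip
\textbf{Processing a trigger tick.} Let $s$ be its time. Its ring is heavy. We run $\Fan(c,s,2T/(t-s))$, which by \eqref{eq:comp} determines the list in (R2). If the slot designates a pair, the tick becomes a ring; otherwise it is discarded. This fan needs no new slots. Indeed, a triple that it uses at stage $x$, at a time $s'$, has length at most $2x$, and
\[2x(t-s')\le2x(t-s)+T/2\le5T .\]

\textbf{Processing a ring $r$.}
\begin{enumerate}
\item Run $\Fan(p,t,K^2\ell)$ and $\Fan(q,t,K^2\ell)$. If $r$ is heavy, run them with radius $L$.
\item If $q\in B_t(p)$, then $r$ is not real and we stop. Otherwise record all pairs made of a unit found in $B_t(p)$ and a unit found in $B_t(q)$.
\item Declare $r$ real if none of the recorded triples is designated by a slot opened before that of $r$.
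\end{enumerate}
In the third step, a recorded triple might be designated by the trigger of another ring $r_2$, at a time $t_2>t$, with $c'$ in its first unit. If $r_2$ is light, we answer that it is not. If $r_2$ is heavy, we compute its list at time $t$ as for a trigger tick.

\subsection{Correctness}
\begin{prop}\label{prop:correct}
On $\Good$, everything that the algorithm computes is correct. Every ring is a candidate, and it is primary if it comes from a direct slot. Moreover, whenever no item before time $t$ is pending, the following holds.
\begin{itemize}
\item[(a)] Let a triple at a time $s\in(0,t)$ be designated by some slot. If the blocks of its units merge at time $s$, then the triple is a real record.
\item[(b)] Let $r$ be a ring at time $t$ with distinct blocks, which has completed its second step in its current status, light or heavy. Then $r$ has recorded every triple between its blocks that has length $1$ or lies in the $5T$-cone of an apex.
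\end{itemize}
\end{prop}
\begin{proof}
We use induction on the operations of the algorithm and, at each stage, induction on $t$.

\smallskip
\textbf{Step 1. Rings are candidates.} The decoy clock $0$ is always available to a direct slot, because no triple is opened twice. Fix a unit $U$ at time $s$. By (G6), at most $2\Lambda^2$ rings with an endpoint in $U$ have a trigger that is on at time $s$. Each of them designates a given pair $(U,V)$ at most twice, and uses at most $6MK\ell m$ spare clocks. Hence trigger slots always find a clock. In particular every ring is a candidate.

\smallskip
\textbf{Step 2. Proof of (a).} The merge clock of the two blocks is claimed, so the merger is a tick of some slot. It is therefore a real ring, which is no longer pending. Every designated triple has length $1$ or lies in the $5T$-cone of an apex. Thus (b) at time $s$ shows that the triple is recorded.

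It follows that the fans at time $t$ see all the mergers that affect the traces they compute, so their results are correct. We also obtain the following consequence of (G2).
\begin{itemize}
\item[$(*)$] Let $d(c,a)\ge2$ and $a\in B_s(c)$, where $s\le t$. Suppose that the triples $(U_{s'}(c),U_{s'}(a),s')$ have been opened for all $s'\ge0$ in $[s-T/\ell(c,a),s)$. Then they form a positive set.
\end{itemize}
Indeed, either the two points merge in this period, or it contains time $0$ and they are together at that time.

\smallskip
\textbf{Step 3. Close pairs.} Assertion (b) is clear if $r$ is heavy. Let $r$ be light, with length $\ell$ and endpoints $p,q$. We first show that it has recorded every pair of units within distance $K\ell$ of each other.

Suppose that $a\in B_t(p)$ and $b\in B_t(q)$ satisfy $d(a,b)\le K\ell$, and that one of them was not found by the fans. Then $d(p,a)$ and $d(q,b)$ are both at least $K^2\ell/2$. Let $s_a$ be the last time in $(0,t)$ at which $p$ and $a$ merged, with $s_a=0$ if there is none. Define $s_b$ similarly for $q$ and $b$. By (G2),
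\[t-s_a\le T/\ell(p,a)\qquad\text{and}\qquad t-s_b\le T/\ell(q,b).\]
By symmetry, assume that $s_a\le s_b$.

We cannot have $s_a=s_b>0$. The four points would then be together just after that time. The interval between $p$ and $a$ overlaps the interval between $q$ and $b$, so a cut separating any two of the four points would separate $p$ from $a$ or $q$ from $b$. No such cut occurs before $t$, and we would have $q\in B_t(p)$.

If $s_b>s_a$, then $a\in B_{s_b}(p)$. The trigger of $r$ with $(c,c')=(p,q)$ therefore designates the triple $(U_{s_b}(q),U_{s_b}(b),s_b)$, and by (a) this triple is a record. If $s_b=0$, it is a record by definition. In both cases, (R3) has opened all the triples of the $3T$-cone of $(p,t)$ whose second unit is in the cell of $a$. By $(*)$ they form a positive set. So $r$ is heavy, a contradiction.

\smallskip
\textbf{Step 4. Distant pairs.} Now consider a triple between the blocks of $r$, at distance greater than $K\ell$, that lies in the $5T$-cone of an apex at time $t'$. Then $t'-t\le5T/(K\ell)$, so its first unit $W$ is $\ell$-hot. Say that $W\subset B_t(p)$. If $d(p,W)\le K^2\ell$, the fan has found $W$. Otherwise the set in (R1) is positive, by $(*)$ applied to the first point of $W$. In both cases $r$ is heavy, a contradiction. This proves (b).

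\smallskip
\textbf{Step 5. The decision.} A ring $r$ with distinct blocks is real if and only if no earlier slot designates a triple between these blocks. By (b), all designated triples between them are recorded. It remains to justify the answer given for a light ring $r_2$, with time $t_2$ and length $\ell_2$.

Suppose that its trigger designates a triple $(U_t(c'),V,t)$ recorded by $r$. Then some $a\in B_t(c)$ is within distance $K\ell_2$ of $V$. By \eqref{eq:comp}, $t_2-t\le2T/\ell(c,a)$. The record has caused (R3) to open the triples of the $3T$-cone of $(c,t_2)$ whose second unit is in the cell of $a$. These include the triples required in $(*)$ for $s=t$. Hence $r_2$ is heavy, a contradiction.

Finally, the triples of length $1$ were opened first. Every merger that changes the restriction of $\Pi$ to two adjacent cells is thus a real explicit ring, and by (b) we know all the places where it does so. The main loop is therefore correct, and so are the fans at time $\tau$.
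\end{proof}

\section{Running time of one phase}\label{sec:time}
\subsection{The number of rings}
\begin{prop}\label{prop:rings}
Let $\mathcal N$ be the number of rings. Then $\E[\mathcal N\,\mathbf 1_{\Good}]\le\PL K\,Lm\tau$.
\end{prop}

The order in which the algorithm opens slots is complicated, and we do not follow it. We show instead that each ring starts a chain of candidates with increasing times. Such chains are defined in terms of the enlarged process alone, and can be counted forwards in time.

Let $r'$ be a candidate with time $s$, length $x$ and first unit $U$. A candidate $r$ with time $t>s$ and length $\ell$ is a \emph{successor} of $r'$ in each of the following cases.
\begin{itemize}
\item[] \emph{Type 1.} The candidate $r'$ is primary and $2\le x\le K^2\ell$. An endpoint of $r$ lies in $U$, and during $(s,t)$ its block has received no right cut in the $x/2$ cells following $U$. If the second unit of $r'$ is to the left of $U$, use left cuts and the preceding cells.
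\item[] \emph{Type 2.} The candidate $r$ is suspicious, one of its endpoints lies in $U$, and $t-s\le5T/x$.
\item[] \emph{Type 3.} There is a candidate $r''$, with time $t''\in(s,t)$ and length $y$, such that an endpoint of $r''$ lies in $U$ and $t''-s\le5T/x$. Moreover $t-t''\le5T/(Ky)$, and at time $t''$ an endpoint of $r$ lies in a unit containing a point acquainted with an endpoint of $r''$.
\end{itemize}
We call $r'$ \emph{terminal} if one of the following holds:
\begin{itemize}
\item it is primary and has length $1$;
\item $\tau-s\le5T/x$;
\item there is a candidate $r''$ with an endpoint in $U$, time $t''>s$ and length $y$, such that $t''-s\le5T/x$ and $\tau-t''\le5T/(Ky)$.
\end{itemize}

\begin{lemma}\label{lem:chain}
On $\Good$, every ring is terminal or has a successor that is a ring.
\end{lemma}
\begin{proof}
Explicit rings and rings in the cone of a final apex are terminal. A ring revealed by a fan of radius $K^2\ell$ of a ring $r$ has $r$ as a successor of type 1. Indeed, if its length is $x$, its time is later than $\sigma_{x/2}$.

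Any other ring $r'$ comes from one of the rules (R1)--(R4) applied to a ring $r''$, and lies in the $5T$-cone of an apex of $r''$. Let $y$ be the length of $r''$. We claim that $r''$ is suspicious, or that one of its endpoints is acquainted with a point of a $y$-hot unit. In the first case $r''$ is a successor of $r'$ of type 2. In the second case, consider the apex that makes the unit hot. It belongs to a ring, which is a successor of $r'$ of type 3, or it is final, and then $r'$ is terminal.

To prove the claim, note that a ring or a record at a positive time is a meeting of the points of its two units. By (G2), a record of length $x$ at time $0$ implies a meeting during $[-T/x,0)$. Thus a ring or record in the $3T$-cone of $(c,t)$ makes $c$ acquainted at time $t$ with the points of its second unit. The possible cases are as follows.
\begin{itemize}
\item The set in (R1) contains a ring or is positive, or a hot unit is found in a block of $r''$. Then an endpoint of $r''$ is acquainted with a point of a $y$-hot unit.
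\item A set in (R3) contains a ring or is positive. Then Definition \ref{def:susp}(b) holds, by \eqref{eq:comp}.
\item The trigger has a tick at time $s$ on a slot that designates nothing. Then Definition \ref{def:susp}(a) holds.
\item The trigger has a tick on a slot that designates $(U_s(c'),V)$. Then $c'$ meets the points of $V$ at time $s$, and some $a\in B_s(c)$ is within distance $Ky$ of $V$. By (G2) and \eqref{eq:comp}, $a$ is acquainted with $c$ at the time of $r''$. So Definition \ref{def:susp}(b) holds.
\end{itemize}
These cases include all the causes of an alarm, so they also cover the rings revealed by (R4).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rings}]
Distinct rings are distinct candidates. By Lemma \ref{lem:chain}, it suffices to bound the expected number of chains $r_0,\dots,r_k$ of candidates before $\zeta$, in which each is a successor of the previous one and $r_k$ is terminal. In the third case of the definition of terminal, we also require that $r''$ occurs before $\zeta$.

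\smallskip
\textbf{Step 1. One link of the chain.} Before $\zeta$, a given unit takes part in candidates of length $\ell$ at the following rates:
\[\text{primary: }\le12\nu\ell,\qquad\text{all: }\le\PL\ell,\qquad\text{suspicious: }\le\PL\ell/K .\]
The first two bounds follow from (G1), and the third from (G7).

Condition on the past up to a candidate of length $x$. For each type, we bound the expected intensity of its primary successors of length $\ell$ by a deterministic function of the delay $u$, and we integrate over $u$.

For type 1, Lemma \ref{lem:pieces} gives
\[\int_0^\infty(1+u)e^{-xu/4}\cdot12\nu\ell\,du\le C\nu\,\ell/x .\]
For type 2, (G3) gives
\[M_0\cdot\frac{5T}x\cdot\frac{\PL\ell}K=\frac{\PL}K\,\frac\ell x .\]
For type 3, we first sum over $r''$ and then use (G3) and the first part of (G7). This gives
\[\sum_y\Big(\frac{5T}x\,\PL y\Big)\Big(\frac{5T}{Ky}\,\PL\ell\Big)=\frac{\PL}K\,\frac\ell x .\]

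Allowing a member of the chain to be non-primary costs a further factor $\PL$. Such a member is never followed by a link of type 1. We may therefore charge this factor to the following link, which has type 2 or 3, or to the terminal condition. Altogether, a link from length $x$ to length $\ell$ has weight at most $(\ell/x)\,w(x,\ell)$, where
\[w(x,\ell)=C\nu\,\mathbf 1_{\{x\le K^2\ell\}}+\PL/K .\]

\textbf{Step 2. The two ends.} Primary candidates of length $\ell_0$ occur at total rate at most $12Lm\ell_0$.

Next, the conditional probability that a candidate of length $x$ at time $s$ is terminal is bounded by a deterministic function of $s$. Its integral over $s$ is at most
\[\tau\mathbf 1_{\{x=1\}}+\frac{5T}x+\sum_y\frac{5T}x\,\PL y\,\frac{5T}{Ky}\ \le\ \frac{\PL\tau}x .\]

We take conditional expectations successively, from the end of the chain to its beginning, and use Fubini's theorem. The ratios of lengths telescope, and we obtain
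\begin{equation}\label{eq:sum}
\E[\mathcal N\,\mathbf 1_{\Good}]\le\PL Lm\tau\sum_{k\ge0}\ \sum_{\ell_0,\dots,\ell_k}\ \prod_{i=1}^kw(\ell_{i-1},\ell_i).
\end{equation}

\textbf{Step 3. Subcriticality.} Let $\alpha=1/\log K$. As $\log K\ge2\sqrt{\log R}$, we have $L^\alpha\le K^{1/4}$. Since lengths are powers of $2$,
\[\sum_xw(x,\ell)\,x^\alpha\ \le\ C\nu\,\frac{(K^2\ell)^\alpha}{1-2^{-\alpha}}+\frac{\PL L^\alpha}K\ \le\ \big(C\nu\log K+K^{-1/2}\big)\,\ell^\alpha .\]
Now $\nu\log K=O(1/C_2)$. We choose $C_2$ so large that the right-hand side is at most $\ell^\alpha/2$.

In \eqref{eq:sum}, insert the factor $\ell_0^\alpha\ge1$ and sum over $\ell_0,\ell_1,\dots$ in turn. The term of index $k$ is at most $2^{-k}\Lambda L^\alpha$, and the proposition follows.
\end{proof}

\subsection{Implementation}
The sets of triples that are opened are very large, so they have to be handled implicitly. The cost of updating the segments of the units is left to Section \ref{sec:end}.

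\begin{lemma}\label{lem:impl}
Outside a negligible event, the phase can be run in $\PL(\mathcal N+Lm\tau)$ operations, apart from the updates of segment lists.
\end{lemma}
\begin{proof}
\emph{Histories.} Each unit is stored with its lifetime, its seat, its sorted list of segments, and pointers to the units from which it arose and to which it gave rise. Each segment carries the smallest sample label present there. By (G3) and (G5), it takes $\PL$ operations to follow a first point backwards, or all the points of a unit forwards, for a time at most $10T$. Rings and records are stored in search trees, by unit, length and time.

\smallskip
\emph{Poisson processes.} We take the ticks of all direct slots from one Poisson process on (seat, seat, time), whose points we call potential ticks. A potential tick is ignored until its triple is opened. No decision depends on ignored points, so Lemma \ref{lem:slots} still applies.

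Group the potential ticks by first seat, length $x$ and time slab of length $1/x$. Group the marks in the same way. Each group has mean size $O(1)$, and is generated and stored when first needed. Outside a negligible event, every group and every trigger has at most $2\Lambda$ points. A cone intersects $\PL$ groups, and by (G4) and (G5) it contains $\PL$ records. Each fan, and each evaluation of the rules for one ring, thus costs $\PL$.

\smallskip
\emph{The order of the slots.} Every opening receives a stamp. Slots opened together are ordered in a fixed way. For a given first seat, side and length, a fan or a full cone opens $\PL$ time intervals. We store the union of these intervals in a search tree, divided according to the first stamp. Hot intervals are stored in the same way, for each seat and each $\ell$. Keeping also the undivided union makes the amortized cost of an insertion $O(\Lambda)$.

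The openings made by (R1)--(R3) are retrieved from their ring. A triple of length $x$ at time $s$ can be concerned by these rules only for rings of length at most $x$ that have an endpoint in its first unit and a time in $(s,s+3T/x]$. By (G5) there are $\PL$ such rings, and we find them by following the unit forwards. The stamp of an opening by (R1) is the later of the stamps of the ring and of the hot interval. Hence the first slot designating a given triple is found in $\PL$ operations.

\smallskip
\emph{Keeping the rules in force.} When a record is made or becomes real, we reevaluate the $\PL$ rings that it may concern, found as above.

A new hot interval can create a ring or an alarm through the rules of $r$ only if it concerns one of $\PL$ units. These are the units found by the fans of $r$, and the units at the time of $r$ that descend from the second unit of a potential tick or record in its cones. For each of them, $r$ leaves a reminder indexed by seat, length and time. When an interval becomes hot, we remove the reminders that it contains and reevaluate their rings. Each reminder is used once.

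Finally, each restart is caused by a new pending item, and each ring becomes heavy at most once. The main loop examines $O(Lm\tau)$ groups, and there are at most $Lm$ final apexes.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:stat}}\label{sec:end}
We return to the original units of length and time. We first simulate $\Pi$ up to time $\Lambda$, for any $n\ge1$, and then show that this is long enough.

\smallskip
\textbf{Step 1. Assembling the phases.} The condition $H\le R$ holds once $R$ exceeds a suitable constant times a power of $\log(3n/\delta)$. If $R$ is smaller, we increase it to this value and restrict the output, by consistency. This only changes the constant in the theorems.

On $[0,H/R]$ we simulate every event of $\Pi$. We then run the phases in order, each starting from the partition returned by the previous one. There are at most $\Lambda$ phases.

By Lemma \ref{lem:slots}, Proposition \ref{prop:correct} and the Markov property, the run can be coupled with $\Pi$ so that it is correct outside a negligible event. Outside such an event the number of candidates is $(nR)^{O(1)}$, by Lemma \ref{lem:count}, and hence so is the number of operations. We stop the algorithm, with an arbitrary output, if it exceeds this polynomial bound or runs into an inconsistency. For large $C_0$, the negligible events contribute at most $\delta/2$ to the error and $O(1)$ to the expected running time.

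By Proposition \ref{prop:rings} and Lemma \ref{lem:impl}, the expected cost of the phases is at most $\PL KHR$, apart from the updates of segment lists.

\smallskip
\textbf{Step 2. The tree sequence.} As in \cite{KEM}, each segment of a unit is labelled by the most recent node of the genealogy below it. When two units merge, we output a node and two edges wherever their segments overlap. The node is shared by all the cells involved in the same merger. A change of a unit costs $O(\Lambda)$ operations per segment.

A merger does not increase the total number of segment boundaries. A cut increases it by $2$ if it hits ancestral material, and otherwise leaves it unchanged. The ancestry of each position is a Kingman coalescent, so the expected number of cuts that hit ancestral material before time $\Lambda$ is at most $R(\Lambda+2\log n+2)$. Division into cells adds at most one segment per unit. The maximal total number of segments therefore has mean $O(\Lambda(n+R))$ on the good events.

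In the time scale of a phase, each unit changes at rate at most $1+m/h\le2$, during a time $\tau\le2H\Lambda$. On $[0,H/R]$, each block undergoes events at rate at most $R+N_{[0,R)}(t)$. By Lemma \ref{lem:anc}(i), the integral of this rate is $O(H+\log n)$. The expected cost of the initial period and of all the updates is thus at most $\PL H(n+R)$.

The total expected running time is at most $\PL KH(n+R)$. By the definitions of $K$ and $H$, this has the announced form.

\smallskip
\textbf{Step 3. Time $\Lambda$ is enough.} Consider two chromosomes. Suppose that $[0,R)$ is initially divided into $Z_0$ intervals, on each of which each chromosome lies in a single block. Split an interval whenever one of its two blocks is cut inside it, and delete it when these blocks merge. Each interval is deleted at rate $1$ and split at a rate equal to twice its length. As in Lemma \ref{lem:pieces}, the probability that some position has not coalesced by time $t$ is at most
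\begin{equation}\label{eq:coal}
(\E Z_0+2Rt)\,e^{-t}.
\end{equation}

Apply \eqref{eq:coal} with $Z_0=1$ to chromosome $1$ and each of the others. For large $C_0$, with probability at least $1-\delta/2$ every position has a single ancestor at time $\Lambda$. The output then encodes $\mathcal G$. This proves Theorem \ref{thm:main}.

For Theorem \ref{thm:stat}, take $n=1$ and output $\Pi_\Lambda$, which the last phase computes. To compare its law with $\mu_R$, add a second chromosome whose initial blocks are distinct from the first chromosome and form a partition with law $\mu_R$. By consistency, the partition of the second chromosome has law $\mu_R$ at all times. The two partitions coincide once every position has coalesced. Here $\E Z_0=1+R$, so \eqref{eq:coal} shows that the law of $\Pi_\Lambda$ is within $\delta/2$ of $\mu_R$. This completes the proof.\qed

\end{document}
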